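\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LJ}{\operatorname{LJ}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Temp}{\operatorname{Irr}_{\operatorname{temp}}}
\newcommand{\mupl}{\mu_{\operatorname{pl}}}
\newcommand{\Speh}{\mathfrak{S}}
\newcommand{\model}{\mathfrak{M}}
\newcommand{\swrz}{\mathcal{S}}
\newcommand{\Bes}{\mathcal{B}}
\newcommand{\Kir}{\mathcal{K}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Four}{\mathcal{F}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\trns}{\mathbf{T}}
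\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Plancherel formula for quaternionic Hermitian forms]{Explicit Plancherel formula for the space of quaternionic Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a quaternion algebra, split or not, over an arbitrary local field $F$.
We decompose the $L^2$-space of non-degenerate Hermitian forms of rank $n$ over $D$ into Jacquet--Langlands
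transfers of Speh representations, against the Plancherel measure of $\GL_n(F)$.
The case where $D$ is split and $F$ is non-archimedean is due to Lapid and Offen.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a local field and $D$ a quaternion algebra over $F$, possibly split.
We prove an explicit Plancherel formula for the space $X$ of non-degenerate Hermitian forms on $D^n$,
with no assumption on $F$ or $D$.
If $D$ is split, $X$ is the space $\Sp_{2n}(F)\bs\GL_{2n}(F)$ of symplectic forms.
Otherwise it is $\Sp_n(D)\bs\GL_n(D)$ for non-archimedean $F$, and the union of the spaces
$\Sp(p,n-p)\bs\GL_n(\mathbb H)$ for $F=\R$.

Lapid and Offen \cite{LO} obtained the formula for symplectic forms over a non-archimedean field,
confirming a case of the conjectures of Sakellaridis--Venkatesh \cite{SV}.
They expected it to hold over archimedean fields too.
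Over such fields a general Plancherel theorem for symmetric spaces is available \cite{Del,BS},
but it does not express the decomposition through the Plancherel measure of $\GL_n(F)$.
Formulas of the latter kind are known for the Galois pair and for Hermitian forms over a quadratic extension \cite{BP1,BP2}.
Spaces of small rank can be treated by the theta correspondence \cite{GG}, and further spaces attached to the
split symplectic group are studied in \cite{Muk}.

For a non-archimedean division algebra, Hironaka computed the spherical functions on $X$ \cite{Hir}.
Prasad's conjectures on the representations distinguished by $\Sp_n(D)$ (see \cite{Ver1}) are addressed
in \cite{MSSS} for discrete series and in \cite{Ver2} for tempered representations.
To our knowledge, the decomposition of $L^2(X)$ for general $n$ was not known in this case.

\subsection{} \label{sec: statement}
Write $a\mapsto\bar a$ for the canonical involution of $D$, $\tr a=a+\bar a$ and $g^*={}^t\bar g$. Let
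\[
G=\GL_n(D),\qquad G'=\GL_n(F),\qquad X=\{x\in G:x^*=x,\ x_{i,i}\in F\}.
\]
(The condition on $x_{i,i}$ is automatic unless $\chr F=2$.) The group $G$ acts by $x\cdot g=g^*xg$.
Let $N\subset G$ be the upper unitriangular group, and let $Q\subset G$ consist of the matrices with last row $(0,\dots,0,1)$.

For an irreducible generic unitary representation $\pi$ of $G'$, let $\Speh(\pi)$ be the Speh representation of $\GL_{2n}(F)$,
that is, the unique irreducible quotient of $\pi\abs{\cdot}^{1/2}\times\pi\abs{\cdot}^{-1/2}$.
The Jacquet--Langlands map $\LJ$ on Grothendieck groups sends $\Speh(\pi)$, up to sign, to an irreducible unitary
representation of $G$ \cite{Bad,BR,BHLS}. We denote it by $\Speh_D(\pi)$. (See \cite{Cai} for a study of these representations.)
For split $D$ it is $\Speh(\pi)$ itself.

Let $\mupl$ be the Plancherel measure on the tempered dual $\Temp G'$.
In \S\ref{sec: defW} we attach to $\pi$ an explicit $G$-equivariant map $\varphi\mapsto W_\varphi^\pi$ from the
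Schwartz space $\swrz(X)$ to functions on $G$. Let $\model(\pi)$ be its image.
All measures are specified in \S\ref{sec: notation}.

\begin{theorem} \label{thm: main}
Let $F$ be any local field and $D$ any quaternion algebra over $F$.
\begin{enumerate}
\item For every $\pi\in\Temp G'$ we have $\model(\pi)\simeq\Speh_D(\pi)$.
\item For $\mupl$-almost every $\pi$, the integral
\[
(\varphi_1,\varphi_2)_\pi=\int_{N\bs Q}W_{\varphi_1}^\pi(q)\overline{W_{\varphi_2}^\pi(q)}\ dq
\]
converges absolutely for all $\varphi_1,\varphi_2\in\swrz(X)$ and defines a $G$-invariant inner product on $\model(\pi)$.
\item For all $\varphi_1,\varphi_2\in\swrz(X)$ we have the absolutely convergent expansion
\begin{equation} \label{eq: main}
(\varphi_1,\varphi_2)_{L^2(X)}=\int_{\Temp G'}(\varphi_1,\varphi_2)_\pi\ d\mupl(\pi).
\end{equation}
\end{enumerate}
\end{theorem}

For a unitary character $\chi$ of $F^*$, let $L^2(X;\chi)$ be the space of functions with $\varphi(cx)=\chi(c)\varphi(x)$, $c\in F^*$,
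that are square-integrable on $F^*\bs X$. For split $D$, this quotient is $\operatorname{GSp}_{2n}(F)\bs\GL_{2n}(F)$.
Let $\mupl^\chi$ be the Plancherel measure of $G'$ with central character $\chi$.

\begin{corollary} \label{cor: main}
As unitary representations of $G$,
\[
L^2(X)\simeq\int^\oplus\Speh_D(\pi)\ d\mupl(\pi),\qquad L^2(X;\chi)\simeq\int^\oplus\Speh_D(\pi)\ d\mupl^\chi(\pi).
\]
The irreducible subrepresentations of $L^2(X;\chi)$ are exactly the $\Speh_D(\pi)$ with $\pi$ a discrete series
of central character $\chi$.
\end{corollary}

The map $\pi\mapsto\Speh_D(\pi)$ is injective for non-archimedean $F$. It is not injective for $D=\mathbb H$,
and multiplicities then occur.

\subsection{} \label{sec: defW}
Fix a non-trivial character $\psi$ of $F$ and put $\psi_N(u)=\psi(\sum_i\tr u_{i,i+1})$.
Let $N',Q'$ be the analogues of $N,Q$ in $G'$, and put $\psi_{N'}(u)=\psi(\sum_iu_{i,i+1})$.
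The torus $T=(F^*)^n$ of diagonal matrices lies in both $X$ and $G'$.
For $\varphi\in\swrz(X)$, $f\in\swrz(G')$ and $a\in T$ define
\begin{align*}
\Omega\varphi(a)&=\prod_i\abs{a_i}^{n+1-2i}\int_N\varphi(a\cdot u)\psi_N(u)^{-1}\ du,\\
\Omega f(a)&=\prod_i\abs{a_i}^{\frac{n+1-2i}2}\int_{N'\times N'}f({}^tu_2au_1)\psi_{N'}(u_1u_2)^{-1}\ du_1\ du_2.
\end{align*}
We say that $\varphi$ and $f$ \emph{match} if $\Omega\varphi=\Omega f$.

\begin{theorem} \label{thm: transfer}
Every $\varphi\in\swrz(X)$ matches some $f\in\swrz(G')$, and conversely.
\end{theorem}

Realize a generic unitary $\pi$ in its $\psi_{N'}$-Whittaker model.
The inner product $\int_{N'\bs Q'}W_1\overline{W_2}$ is $G'$-invariant \cite{Be1,Bar}. Consider the Bessel distribution
\[
\Bes_\pi(f)=\sum_W(\pi(f^\vee)W)(e)\,\overline{W(w_0)},\qquad f^\vee(g)=f(g^{-1}).
\]
Here $W$ runs over an orthonormal basis of vectors finite under a maximal compact subgroup,
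and $w_0$ is the antidiagonal matrix of ones.
We will see that $\Bes_\pi(f)$ depends only on $\Omega f$. We may therefore set
\[
J_\pi(\varphi)=\Bes_\pi(f)\ \text{ for any $f$ matching $\varphi$},\qquad W_\varphi^\pi(g)=J_\pi(R(g)\varphi),
\]
where $R(g)\varphi(x)=\varphi(x\cdot g)$. Note that $W_\varphi^\pi(ug)=\psi_N(u)W_\varphi^\pi(g)$ for $u\in N$.

\subsection{}
The proof in \cite{LO} rests on the parabolic subgroup of type $(n,n)$ and on the Zelevinsky model.
Neither is available over a division algebra in general, so we argue differently.

Restricted to $Q$, the space $L^2(X)$ is a multiple of one irreducible representation.
The multiplicity space is $L^2(T)$, whatever $D$ is, and the Bessel distributions of $G'$ decompose it (\S\ref{sec: unfold}).
Together with Theorem \ref{thm: transfer} this already gives \eqref{eq: main}.
The real work is to show that the forms $(\cdot,\cdot)_\pi$ are invariant under all of $G$, and to identify the representations they define.

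Theorem \ref{thm: transfer} is proved in \S\ref{sec: transfer} by the method of Jacquet \cite{Jac} and
Aizenbud--Gourevitch \cite{AG}, who treated Hermitian forms over a quadratic extension.
The representations are identified in \S\ref{sec: global} by a global comparison with the Kuznetsov formula,
in the spirit of \cite{JR,FLO}. Invariance is proved in \S\ref{sec: completion}.
For archimedean $F$ it comes from Fourier transforms on $X$, which act on $\model(\pi)$ by Godement--Jacquet $\gamma$-factors.
(Compare \cite{MaW}, which uses Fourier transforms for the spherical transfer over a quadratic extension.)
In positive characteristic we do not have a global Jacquet--Langlands correspondence for $\GL_n(D)$, and
\S\ref{sec: charp} supplies a substitute.

In two respects \cite{LO} is more precise in the case it covers.
Its inner product is given by a convergent invariant integral for every tempered $\pi$,
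and its $\Sp_{2n}(F)$-invariant functional is given by an integral on the model.
We prove the first property only almost everywhere, which suffices for the Plancherel formula,
and our invariant functionals are specified by the transfer instead.

\subsection{Notation} \label{sec: notation}
\begin{itemize}
\item To treat $X$ and $G'$ together, let $A$ be a quaternion algebra or $F\times F$ with the exchange involution.
Put $d=\dim_FA$, and define $G_n,N_n,Q_n,X_n,\psi_N$ for $A$ as above.
For $A=F\times F$ we have $G_n=G'\times G'$ and $X_n=G'$, with $x\cdot(g_1,g_2)={}^tg_2xg_1$.
In both cases the factor in front of $\Omega$ is $\prod_i\abs{a_i}^{d(n+1-2i)/4}$.
\item $V_n=V_n(A)$ is the space of all Hermitian matrices with diagonal in $F$. It carries the non-degenerate pairing
$\langle x,\xi\rangle=\sum_ix_{i,i}\xi_{i,i}+\sum_{i<j}\tr(x_{i,j}\xi_{j,i})$, and $\langle g^*xg,\xi\rangle=\langle x,g\xi g^*\rangle$.
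\item $\Delta$ is the Moore determinant on $V_n$, a polynomial of degree $n$ with $\Delta(a)=\prod a_i$ on $T$.
We have $\Delta(x\cdot g)=\nu(g)\Delta(x)$ for a character $\nu$, which is the reduced norm if $d=4$.
The leading principal minors are denoted by $\Delta_k$.
They are all non-zero exactly on the \emph{open cell} $T\cdot N\simeq T\times N$.
\item $\norm g=\abs{\nu(g)}^{d/2}$ is the module of $g\in G_n$ on $A^n$, and $m=1+d(n-1)/2$.
\item Additive measures $d^+$ on $F$, $A$ and $V_n$ are self-dual for $\psi$, and they give the measure on $N$.
We use $\abs{\Delta(x)}^{-m}d^+x$ on $X_n$, $\norm g^{-n}d^+g$ on $G_n$, and $\prod\abs{a_i}^{-1}d^+a_i$ on $T$.
We identify $N_n\bs Q_n$ with $N_{n-1}\bs G_{n-1}$.
\item $\swrz$ means locally constant of compact support if $F$ is non-archimedean.
Otherwise it is the Schwartz space of a real algebraic manifold, whose basic properties are listed in \cite[\S2.2]{AG}.
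In that case irreducible smooth representations are Casselman--Wallach representations.
\item $\Hk$ is the algebra of functions in $C_c^\infty(G)$ that are finite on both sides under a fixed maximal compact subgroup $\mathbf K$.
\item Given unitary discrete series $\delta_1,\dots,\delta_r$, we write
$\pi_s=\delta_1\abs{\cdot}^{s_1}\times\dots\times\delta_r\abs{\cdot}^{s_r}$ for $\abs{\Re s_i}<\frac12$.
These representations are irreducible, and every generic unitary representation is of this form.
If $\pi_s$ is unitary, then $\Speh_D(\pi_s)$ is
$\sigma_s=\Speh_D(\delta_1)\abs\nu^{s_1}\times\dots\times\Speh_D(\delta_r)\abs\nu^{s_r}$,
because $\LJ$ commutes with twists and with parabolic induction.
\item For non-archimedean $F$, the \emph{$F$-support} of an irreducible representation of $G$ is obtained from its cuspidal support
by replacing each member by the cuspidal support of its Jacquet--Langlands transfer.
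If $\pi$ has cuspidal support $\mathfrak c$, then $\Speh_D(\pi)$ has $F$-support $\mathfrak c\abs{\cdot}^{1/2}+\mathfrak c\abs{\cdot}^{-1/2}$.
This determines $\mathfrak c$, and hence the generic representation $\pi$.
\end{itemize}

\section{Local unfolding} \label{sec: unfold}

\subsection{}
Let $\Kir=L^2(N_n\bs Q_n,\psi_N)$. The following is an unfolding in the sense of \cite[\S9.5]{SV}.

\begin{proposition} \label{prop: unfold}
The representation $\Kir$ of $Q_n$ is irreducible. There is a $Q_n$-equivariant unitary isomorphism
$\mathcal U:L^2(X_n)\rightarrow\Kir\otimes L^2(T)$ such that
\[
(\mathcal U\varphi)(q)=\Omega(R(q)\varphi)\quad\text{for almost all }q.
\]
This formula holds for every Borel function $\varphi\in L^2(X_n)$ whose $Q_n$-translates all have absolutely convergent orbital integrals,
and in particular for $\varphi\in\swrz(X_n)$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial.
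Write $Q_n=G_{n-1}\ltimes U$, where $U$ consists of the matrices $u(p)=\sm1p01$ with $p\in A^{n-1}$.
The dual of $U$ is the space of row vectors $\xi$.
The $G_{n-1}$-orbit of $\xi_0=(0,\dots,0,1)$ is open and of full measure, with stabilizer $Q_{n-1}$.
Irreducibility follows from Mackey theory and the induction hypothesis.

Almost every $x\in X_n$ is uniquely of the form $\diag(y,a)\cdot u(p)$ with $y\in X_{n-1}$ and $a\in F^*$. In these coordinates
\[
dx=c(y,a)^2\ dy\ d^*a\ dp,\qquad c(y,a)=\abs{\Delta(y)}^{d/4}\abs a^{-d(n-1)/4}.
\]
Hence the partial Fourier transform
\[
\tilde\varphi(y,a,\xi)=c(y,a)\int\varphi(\diag(y,a)\cdot u(p))\psi(-\tr\xi p)\ dp
\]
is a unitary isomorphism onto $L^2(X_{n-1}\times F^*\times A^{n-1})$.
Put $I\varphi=\tilde\varphi(\cdot,\cdot,\xi_0)$. For $g\in G_{n-1}$ a change of variables gives
\[
I(R(g)\varphi)(y,a)=\norm g^{1/2}\,\tilde\varphi(y\cdot g,a,\xi_0g).
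\]
Also $\int_{Q_{n-1}\bs G_{n-1}}\norm g\Phi(\xi_0g)\,dg=\int\Phi(\xi)\,d\xi$.
Thus $\varphi\mapsto(q\mapsto I(R(q)\varphi))$ is a unitary isomorphism of $L^2(X_n)$ onto the representation of $Q_n$ unitarily induced from
$L^2(X_{n-1}\times F^*)\otimes\psi_N|_U$ on $Q_{n-1}U$.
We obtain $\mathcal U$ from the induction hypothesis and induction in stages.

The formula follows from the identity $\Omega\varphi(a',a)=\Omega(I\varphi(\cdot,a))(a')$.
Indeed, by Fubini's theorem the hypothesis on $\varphi$ ensures that the integrals over $p$ converge absolutely almost everywhere,
and that the functions $I(R(g)\varphi)(\cdot,a)$ satisfy the same hypothesis for almost all $(g,a)$.
Schwartz functions satisfy it because $u\mapsto a\cdot u$ is a closed embedding.
\end{proof}

\subsection{}
The next statement is essentially the local Kuznetsov trace formula of \cite[\S2]{BP2}.
We include a proof, which also fixes the normalization.

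\begin{proposition} \label{prop: bessel}
There is a unitary isomorphism $\mathfrak B:L^2(T)\rightarrow L^2(\Temp G',\mupl)$ such that
$\mathfrak B(\Omega f)(\pi)=\Bes_\pi(f)$ for all $f\in\swrz(G')$.
\end{proposition}

\begin{proof}
Take $A=F\times F$, so that $Q_n=Q'\times Q'$.
For tempered $\pi$, restriction to $Q'$ identifies the completion of the Whittaker model with $L^2(N'\bs Q',\psi_{N'})$.
The map $W\mapsto\overline{W(w_0\,{}^t(\cdot)^{-1})}$ is an antilinear involution of the Whittaker model.
It multiplies the invariant norm by a constant, so it is an isometry. Now
\[
\Bes_\pi(R(q_1,q_2)f)=\sum_W(\pi(f^\vee)W)(q_1)\,\overline{W(w_0\,{}^tq_2^{-1})}.
\]
Hence this function of $(q_1,q_2)$ is the image of $\pi(f^\vee)$ under a unitary isomorphism from the Hilbert--Schmidt operators onto $\Kir$.
By the Plancherel theorem, $f\mapsto\Bes_\pi(R(q)f)$ extends to a $Q_n$-equivariant unitary isomorphism
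$L^2(G')\rightarrow\Kir\otimes L^2(\mupl)$.
By Proposition \ref{prop: unfold} and Schur's lemma it equals $(1\otimes\mathfrak B)\mathcal U$ for a unitary $\mathfrak B$.

So the asserted identity holds for $R(q)f$, for almost all $q$.
As $f$ is a smooth vector, $\mathcal Uf$ agrees almost everywhere with a continuous $L^2(T)$-valued function.
Let $q\to e$ outside the exceptional null sets. Both sides then converge in $L^2$ and pointwise, which gives the identity for $f$.
\end{proof}

\subsection{} \label{sec: families}
The Jacquet integrals on $\pi_s$ and on its contragredient are holomorphic in $s$ and never vanish \cite{CS}, \cite[Ch.~15]{Wal}.
They give a holomorphic family $\Bes_s$ of non-zero continuous functionals on $\swrz(G')$ such that
$\Bes_s$ is proportional to $\Bes_{\pi_s}$ whenever $\pi_s$ is unitary.
The Plancherel density is positive for almost all imaginary $s$.
Hence, by Proposition \ref{prop: bessel}, $\Omega f=0$ implies $\Bes_s(f)=0$ for all $s$.

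Granting Theorem \ref{thm: transfer}, the functional $J_\pi$ is therefore well defined and non-zero for every generic unitary $\pi$.
So are the functionals $J_s(\varphi)=\Bes_s(f)$, which are holomorphic in $s$.
In the archimedean case they are continuous on $\swrz(X)$, by the closed graph theorem applied to the transfer
$\swrz(X)\rightarrow\swrz(G')/\ker\Omega$.

\section{Smooth transfer} \label{sec: transfer}

\subsection{}
On $V_n$ it is convenient to use the normalization
\[
\Omega^\flat\varphi(a)=\prod_i\abs{a_i}^{d(n-i)/2}\int_N\varphi(a\cdot u)\psi_N(u)^{-1}\ du=\abs{\Delta(a)}^{d(n-1)/4}\,\Omega\varphi(a).
\]
Let $A'$ be a second algebra of the same kind as $A$, and let $E$ be a finite-dimensional $F$-vector space of parameters.

\begin{proposition} \label{prop: lintransfer}
Assume that $A$ is not a split quaternion algebra of characteristic $2$.
For every $\varphi\in\swrz(V_n(A)\times E)$ there is $\varphi'\in\swrz(V_n(A')\times E)$ with $\Omega^\flat\varphi=\Omega^\flat\varphi'$ on $T\times E$.
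\end{proposition}

The same statement then holds with $X_n$ in place of $V_n$.
Indeed, $x\mapsto(x,\Delta(x)^{-1})$ is a closed embedding of $X_n$ in $V_n\times F$, and $\Delta$ is $N$-invariant.
So we may extend $\varphi$, transfer it with parameter space $F\times E$, and restrict.
Multiplication by powers of $\abs\Delta$ preserves $\swrz(X_n)$, so Theorem \ref{thm: transfer} follows.
The one excluded case, the passage from $\varphi$ to $f$ for split $D$ in characteristic $2$, is contained in Lemma \ref{lem: split} below.

\subsection{The Fourier transform}
Let $\hat\varphi(\xi)=\int\varphi(x)\psi(-\langle x,\xi\rangle)\,d^+x$.
Let $\tilde w$ be the antidiagonal matrix with alternating entries $\pm1$, and put $\Four\varphi(x)=\hat\varphi(\tilde wx\tilde w^*)$.
The automorphism $u\mapsto\tilde w(u^*)^{-1}\tilde w^{-1}$ of $N$ preserves $\psi_N$.
Hence $\Four$ preserves $(N,\psi_N)$-equivariant distributions, and for $b\in T$,
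\begin{equation} \label{eq: opp}
\Omega^\flat(\Four\varphi)(b_n,\dots,b_1)=\Omega^\vee\hat\varphi(b):=\prod_i\abs{b_i}^{d(i-1)/2}\int_N\hat\varphi(ubu^*)\psi_N(u)\ du.
\end{equation}
Let $\epsilon_A=-1$ if $A$ is a division algebra and $\epsilon_A=1$ otherwise.
This is the Weil index of every non-zero multiple of the norm form of $A$ \cite{Weil}.

\begin{lemma} \label{lem: fourier}
Let $\varphi\in\swrz(V_n(A))$ and $\varphi'\in\swrz(V_n(A'))$. If $\Omega^\flat\varphi=\Omega^\flat\varphi'$, then
$\Omega^\flat\Four\varphi=(\epsilon_A\epsilon_{A'})^{n(n-1)/2}\,\Omega^\flat\Four\varphi'$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. For $n>1$, $a\in F^*$ and $y\in V_{n-1}$, put
\[
\varphi_a(y)=\abs a^{d(n-1)/2}\int_{A^{n-1}}\varphi\begin{pmatrix}a&ap\\ap^*&y+ap^*p\end{pmatrix}\psi(-\tr p_1)\ dp.
\]
Then $\varphi_a\in\swrz(V_{n-1})$ and $\Omega^\flat\varphi(a,a')=\Omega^\flat\varphi_a(a')$.
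By induction it suffices to prove that
\begin{equation} \label{eq: recursion}
\Omega^\vee\hat\varphi(b)=\epsilon_A^{n-1}\int_F\psi\big(-ab_1+(ab_2)^{-1}\big)\,\Omega^\vee\widehat{\varphi_a}(b_2,\dots,b_n)\ d^+a.
\end{equation}

Write elements of $V_n$ as $\sm az{z^*}y$. Let $\Phi(a,z,\eta)$ be the Fourier transform of $\varphi$ in $y$,
and $\Phi_1(a,\zeta,\eta)$ its Fourier transform in $(z,y)$.
Let $\eta=u'b'u'^*$, where $b'=\diag(b_2,\dots,b_n)$ and $u'\in N_{n-1}$.
The left-hand side of \eqref{eq: recursion} is obtained by applying $\Omega^\vee$, in the variable $\eta$, to
\begin{multline*}
\abs{\Delta(\eta)}^{d/2}\int\hat\varphi\begin{pmatrix}b_1+r\eta r^*&r\eta\\\eta r^*&\eta\end{pmatrix}\psi(\tr r_1)\ dr\\
=\abs{\Delta(\eta)}^{d/2}\iint\Phi_1(a,r\eta,\eta)\,\psi(-ab_1-ar\eta r^*+\tr r_1)\ d^+a\ dr.
\end{multline*}
The integral over $(a,r,u')$ converges absolutely, so we may integrate over $a$ last.

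Fix $a\ne0$. The quadratic form $\mathsf q(r)=ar\eta r^*$ has bilinear form $\mathsf q(p,r)=a\tr(p\eta r^*)$,
Weil index $\epsilon_A^{n-1}$ and module $\abs a^{d(n-1)}\abs{\Delta(\eta)}^d$.
We have $\tr r_1=\mathsf q(p_0,r)$, where $p_0$ is the first row of $a^{-1}\eta^{-1}$, and $\mathsf q(p_0)=a^{-1}(\eta^{-1})_{1,1}=(ab_2)^{-1}$.
Substitute $z=ap$ in the definition of $\Phi_1$ and apply Weil's formula for the Fourier transform of $\psi\circ\mathsf q$. This gives
\begin{multline*}
\abs{\Delta(\eta)}^{d/2}\int\Phi_1(a,r\eta,\eta)\psi(-\mathsf q(r)+\tr r_1)\ dr\\
=\epsilon_A^{n-1}\abs a^{d(n-1)/2}\int\Phi(a,ap,\eta)\psi(\mathsf q(p-p_0))\ dp
=\epsilon_A^{n-1}\psi((ab_2)^{-1})\,\widehat{\varphi_a}(\eta).
\end{multline*}
This proves \eqref{eq: recursion}.
\end{proof}

\subsection{Relevant orbits}
Let $n\ge2$. Let $Z\subset V_n$ be the common zero set of $\Delta_1,\dots,\Delta_{n-1}$, and let $O$ be its complement.
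Let $L\subset Z$ be the space of $x$ such that $x_{i,j}=0$ for $i+j\le n$ and the antidiagonal entries are all equal to one element of $F$.
It is stable under $N$.

\begin{lemma} \label{lem: relevant}
Let $A$ be as in Proposition \ref{prop: lintransfer}.
If $x\in Z$ and $\psi_N$ is trivial on the stabilizer $N_x$, then $x\in L$.
\end{lemma}

\begin{proof}
Division algebras of characteristic $2$ are treated in \S\ref{sec: char2}.
In the other cases there is a central $\theta\in A$ with $\theta+\bar\theta=1$.
Let $Y$ be strictly upper triangular with $xY+Y^*x=0$, and let $t\in F$.
Then $(1+t\theta Y)(1-t\bar\theta Y)^{-1}$ fixes $x$, and $\psi_N$ takes the value $\psi(t\sum_i\tr Y_{i,i+1})$ on it.
So the linear form $\sum_i\tr Y_{i,i+1}$ factors through $Y\mapsto xY+Y^*x$. That is, there is $\xi\in V_n$ such that
\[
\sum_i\tr Y_{i,i+1}=\langle xY+Y^*x,\xi\rangle=\sum_i\tr(\xi xY)_{i,i}
\]
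for all strictly upper triangular $Y$.
The matrix $C=\xi x$ therefore has $C_{i+1,i}=1$ and $C_{j,i}=0$ for $j>i+1$.
Hence the matrix $u$ with columns $e_1,Ce_1,\dots,C^{n-1}e_1$ lies in $N$.

Since $C^*x=xC$, the $(i,j)$ entry of $x\cdot u$ is $h_{i+j-2}$, where $h_k=(xC^k)_{1,1}$.
We have $h_k\in F$, because $xC^k$ lies in $V_n$.
If $h_k$ is the first non-zero term, with $k<n$, then $\Delta_{k+1}(x)\neq0$.
So $h_0=\dots=h_{n-2}=0$. This means that $x\cdot u\in L$, and thus $x\in L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: lintransfer}]
We use induction on $n$, the case $n=1$ being trivial. Let $\mathcal T$ be the space of $\varphi$ that admit a transfer.
It contains $\ker\Omega^\flat$, and it is stable under $\Four$ by Lemma \ref{lem: fourier}.

For $0<k<n$ let $O_k=\{\Delta_k\ne0\}$. Its elements are uniquely of the form $\diag(y,y')\cdot\sm1p01$, with
$y\in X_k$, $y'\in V_{n-k}$ and $p\in\Mat_{k\times(n-k)}(A)$.
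Integration in $p$ against $\abs{\Delta(y)}^{d(n-k)/2}\psi(-\tr p_{k,1})$ maps $\swrz(O_k\times E)$ onto $\swrz(X_k\times V_{n-k}\times E)$.
Its composite with $\Omega^\flat\otimes\Omega^\flat$ is $\Omega^\flat$.
Apply the induction hypothesis to each of the two factors in turn, treating the other as a parameter
(after embedding $X_k$ in $V_k\times F$). We get $\swrz(O_k\times E)\subset\mathcal T$.
By a partition of unity, $\swrz(O\times E)\subset\mathcal T$.

The transform $\Four$ is attached to the symmetric form $\langle x,\tilde wy\tilde w^*\rangle$.
For this form, $L^\perp$ consists of the $x$ with $x_{i,j}=0$ for $i+j\le n$ whose antidiagonal part is orthogonal to $w_0$.
Hence $L^\perp\not\subset L$, unless $n=d=\chr F=2$, in which case $L^\perp=L$.

Suppose that $F$ is archimedean. We use two results of \cite[\S\S2.2.2--2.2.3]{AG}.
\begin{itemize}
\item If $L_1$ is a subspace of a real quadratic space $V$ and $L_1^\perp\not\subset L_1$, then $\swrz(V)$ is the sum of
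$\swrz(V\setminus L_1)$ and its Fourier transform.
\item Let a unipotent group act on a real algebraic manifold $Y$. Suppose that a unitary character is non-trivial on
all stabilizers of points of a Zariski closed invariant subset $Y_1$.
Then $\swrz(Y\setminus Y_1)$ surjects onto the twisted Lie algebra coinvariants of $\swrz(Y)$.
\end{itemize}
The second, with Lemma \ref{lem: relevant}, gives $\swrz((V_n\setminus L)\times E)\subset\swrz(O\times E)+\ker\Omega^\flat\subset\mathcal T$.
The first, with $L_1=L\times E$, then shows that $\mathcal T$ is the whole space.

Suppose that $F$ is non-archimedean. We may take $E=0$.
Let $\Lambda$ be a linear form vanishing on $\mathcal T$.
Both $\Lambda$ and $\Lambda\circ\Four$ are $(N,\psi_N)$-equivariant and supported in $Z$.
By Lemma \ref{lem: relevant} and \cite[Theorems 6.9 and 6.15]{BZ}, they are supported in $L$.
So $\Lambda$ is supported in $L$ and invariant under translation by $L^\perp$.
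If $L^\perp\not\subset L$ this forces $\Lambda=0$.
If $L^\perp=L$, then $\Lambda$ is a multiple of the Haar measure of $L$, which is $N$-invariant, and again $\Lambda=0$.
\end{proof}

\subsection{The split case} \label{sec: split}
Suppose that $F$ is non-archimedean and $D=\Mat_2(F)$. Put $I(\pi)=\pi\abs{\cdot}^{-1/2}\times\pi\abs{\cdot}^{1/2}$.
Define a homomorphism $\lambda$ from the Bernstein center of $G$ to that of $G'$ by $\lambda(z)(\pi)=z(I(\pi))$.
The Bernstein center of $G'$ acts on $\swrz(G')$ through right translation.

\begin{lemma} \label{lem: split}
For every $\varphi\in\swrz(X)$ there is $f\in\swrz(G')$ such that $z\varphi$ matches $\lambda(z)f$ for all $z$ in the Bernstein center of $G$.
If $\psi$ is unramified and $\varphi=1_{X(\OOO)}$, we can take $f=1_{G'(\OOO)}$.
\end{lemma}

\begin{proof}
Multiply $x$ on the left by $\diag(\sm01{-1}0,\dots,\sm01{-1}0)$ and list the odd basis vectors of $F^{2n}$ first.
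Then $X$ becomes the set of invertible alternating matrices, with $x\cdot g={}^tgxg$, and $a\in T$ becomes $\sm0a{-a}0$.
The elements of $N$ are uniquely of the form $\sm1b01\diag(u_2,u_1)\bar u(c)$, where $\bar u(c)=\sm10c1$, $u_i\in N'$,
and $b,c$ are strictly upper triangular. The value of $\psi_N$ on this element is $\psi_{N'}(u_1u_2)$.

Following \cite{JR,LO}, define $\trns\varphi\in\swrz(G')$ by
\[
\trns\varphi(y)=\abs{\det y}^{\frac{1-n}2}\int_{B\text{ alternating}}\varphi\begin{pmatrix}0&y\\-{}^ty&B\end{pmatrix}\ dB.
\]
The map $\trns$ is invariant under all matrices $\sm1*01$, and
\[
\trns(R(\diag(g_2,g_1))\varphi)(y)=\abs{\det g_2/\det g_1}^{\frac{n-1}2}\,\trns\varphi({}^tg_2yg_1).
\]
So for every irreducible $\pi$,
\begin{equation} \label{eq: toI}
\varphi\mapsto\big(g\mapsto\pi(\trns(R(g)\varphi)^\vee)\big)
\end{equation}
is a $G$-map $\swrz(X)\rightarrow I(\pi)$. It follows that $\trns(z\varphi)=\lambda(z)\trns\varphi$.

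The element $\sm1b01$ moves $a$ to the matrix with $y=a$ and $B={}^tba-ab$.
The map $b\mapsto B$ has module $\prod\abs{a_i}^{n-i}$. Hence
\[
\Omega\varphi(a)=\int\ell(R(\bar u(c))\varphi)\ dc,\qquad\text{where }\ell(\varphi)=\Omega(\trns\varphi)(a).
\]

We claim that the integrand vanishes outside a compact open set $\mathfrak C$ that depends only on the level of $\varphi$.
This is the usual root exchange (cf.\ \cite{LM}).
The functional $\ell$ transforms under the upper unitriangular group of $\GL_{2n}(F)$ by $\psi(\sum_{i\ne n}u_{i,i+1})$.
Let $j\ge2$, and suppose that the first $j-1$ columns of $c$ vanish. For $i<j$,
\[
\bar u(c)(1+tE_{j-1,n+i})\bar u(c)^{-1}=1+tE_{j-1,n+i}-\sum_{l\ge j}tc_{i,l}E_{j-1,l}.
\]
So the integrand vanishes unless $\psi(tc_{i,j})=1$ for all $t$ such that $1+tE_{j-1,n+i}$ fixes $\varphi$.
This bounds the $j$-th column. We absorb that column into $\varphi$, which changes the level by a bounded amount,
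and continue with $j+1$. The claim follows.
If $\psi$ is unramified and $\varphi$ is $\GL_{2n}(\OOO)$-invariant, the argument shows that $c$ must be integral.

Since $z\varphi$ has the level of $\varphi$, the function $f=\int_{\mathfrak C}\trns(R(\bar u(c))\varphi)\,dc$ has the required property.
Finally, $\trns1_{X(\OOO)}=1_{G'(\OOO)}$ when $\psi$ is unramified.
\end{proof}

\section{Identification of the Bessel distributions} \label{sec: global}

\subsection{}
The main result of this section says that $J_\pi$ belongs to the representation $\Speh_D(\pi)$.

\begin{theorem} \label{thm: ann}
Every $\pi\in\Temp G'$ has the following property.
\begin{equation} \label{eq: ann}
\text{If $\alpha\in\Hk$ acts by zero on $\Speh_D(\pi)$, then it acts by zero on $\model(\pi)$.}
\end{equation}
\end{theorem}

We prove it here when $\chr F=0$, and in \S\ref{sec: charp} otherwise.
The intermediate steps are set up for both cases.
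Replacing $\psi$ by $\psi(c\,\cdot)$ changes $J_\pi$ by a non-zero scalar and a translation by a diagonal matrix.
So \eqref{eq: ann} does not depend on $\psi$.

\begin{lemma} \label{lem: limit}
Let $s_j\to0$. If every $\pi_{s_j}$ is unitary and satisfies \eqref{eq: ann}, then $\pi_0$ satisfies \eqref{eq: ann}.
\end{lemma}

\begin{proof}
Realize all $\sigma_s$ on one $\mathbf K$-module. Let $\sigma_0(\alpha)=0$.
Choose an idempotent $\e$, attached to a finite set of $\mathbf K$-types, with $\alpha\in\e\Hk\e$.
As $\sigma_0$ is irreducible, some subspace $\mathcal V\subset\e\Hk\e$ maps bijectively onto $\End(\e\sigma_0)$.
The same subspace works for $\sigma_s$ with $s$ near $0$.
So for large $j$ there are $\beta_j\in\mathcal V$, tending to $0$, with $\sigma_{s_j}(\alpha-\beta_j)=0$.
Then $J_{s_j}(R(g)R(\alpha-\beta_j)\varphi)=0$ for all $g$ and $\varphi$.
Since $\mathcal V$ is finite-dimensional, we may pass to the limit.
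\end{proof}

\subsection{Globalization}
Choose a global field $k$ with a place $v$ such that $k_v=F$, and a non-empty finite set $S_1$ of places not containing $v$, as follows.
If $\chr F=0$, we arrange that the archimedean places other than $v$ are real and that there is at least one, and we let $S_1$ be the set of them.
For this take $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt[3]2)$ or a suitable totally real field.
If $\chr F>0$, we let $S_1$ be a single place.

Let $\mathbf D$ be a quaternion algebra over $k$ that is equal to $D$ at $v$ and ramified at the places of $S_1$.
It defines $k$-varieties $\mathbf G,\mathbf N,\mathbf X$. Fix a non-trivial character of $k\bs\A$, and let $\psi$ be its component at $v$.
Fix $v_1\in S_1$. Let $Z_0\subset k_{v_1}^*$ be $\R_{>0}$ or the group generated by a uniformizer.
Put $[\mathbf G]=Z_0\mathbf G(k)\bs\mathbf G(\A)$, and define $[G']$ in the same way.
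Fix two finite places $v_2,v_3$ outside $S_0=S_1\cup\{v\}$ at which $\mathbf D$ splits.

For $w\in S_1$, choose matching functions $\varphi_w,f_w$ that are compactly supported in the open cells and have $\Omega f_w\ne0$.
If $w$ is real, we take $\varphi_w$ supported on positive definite matrices.
By Proposition \ref{prop: bessel} there is a tempered $\pi_w$ with $\Bes_{\pi_w}(f_w)\ne0$.
After an unramified twist of the data at $v_1$, we may assume that $\pi_{v_1}$ is trivial on $Z_0$.
Let $\pi_v$ be the tempered representation $\pi$ in Theorem \ref{thm: ann}.

\begin{lemma} \label{lem: globalize}
There are cuspidal representations $\Pi_j\subset L^2([G'])$, supercuspidal at $v_2$, with the following property.
For each $w\in S_0$ there is a family $(\pi_s)$ with $\pi_0=\pi_w$ such that $\Pi_{j,w}=\pi_{s_j}$ and $s_j\to0$.
\end{lemma}

\begin{proof}
We use Poincar\'e series, as in \cite[\S16]{SV}.
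Let $W\in C_c^\infty(Z_0N'_{S_0}\bs G'_{S_0},\psi_{N'})$.
At $v_3$, let $W_l$ be the Whittaker function supported on $N'K_l$ and equal to $1$ on $K_l$, the principal congruence subgroup of large level $l$.
At the remaining places fix a non-zero factorizable Whittaker function $W'$, compactly supported modulo $N'$,
whose factor at $v_2$ lies in a supercuspidal Bernstein component.
The sum of the translates of $W\otimes W_l\otimes W'$ over $N'(k)\bs G'(k)$ is a compactly supported cuspidal function on $[G']$.

The support of $W\otimes W_l\otimes W'$ lies in $Z_0N'(k)CK_l$.
Here $C$ is compact, is independent of $l$, and has its $v_3$-component in $N'$.
Unfold the inner product of two such series. A rational element $\gamma$ contributes only if
$N'(k)\gamma N'(k)$ meets $Z_0CK_lC^{-1}$.
The rational points of the latter set are finite in number, and for large $l$ they lie in $N'(k)$.
So for large $l$, depending only on the supports, the construction is isometric in $W$ up to a constant.

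Hence $L^2(Z_0N'_{S_0}\bs G'_{S_0},\psi_{N'})$ is weakly contained in the sum of the cuspidal representations that are supercuspidal at $v_2$.
By the Whittaker--Plancherel formula (see \cite[\S2.14]{BP1}), its support contains $\otimes_{w\in S_0}\pi_w$.
We get a sequence $\Pi_j$ with $\Pi_{j,w}\to\pi_w$ in the Fell topology for $w\in S_0$.

Along this sequence the infinitesimal characters converge, and almost all terms share a type of the maximal compact subgroup.
After passing to a subsequence, $\Pi_{j,w}=\pi_{s_j}$ in a fixed family, and $s_j$ converges to some $s_\infty$.
The real parts of the coordinates of $s_j$ are at most $\frac12-\frac1{n^2+1}$ in absolute value,
by \cite{MS} for number fields and by \cite{LaL} for function fields.
So $\pi_{s_\infty}$ is irreducible. By continuity of characters it is the only limit of the sequence, and thus equals $\pi_w$.
It remains to recenter the family at $s_\infty$.
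\end{proof}

By \S\ref{sec: families}, we have $\Bes_{\Pi_{j,w}}(f_w)\ne0$ for all $w\in S_1$ once $j$ is large. Fix such a $\Pi=\Pi_j$.

\subsection{The comparison} \label{sec: comparison}
Let $\Sigma$ be the closed sum of the irreducible subrepresentations of $L^2([\mathbf G])$ whose component at almost every $w$ is $\Speh(\Pi_w)$.
Write $\mathcal W(\Theta)=\int_{\mathbf N(k)\bs\mathbf N(\A)}\Theta(u)\psi_N(u)^{-1}\,du$, and let $\mathcal W'$ be the analogue for $G'$.

\begin{proposition} \label{prop: global}
There is a $G$-equivariant map $\vartheta$ from $C_c^\infty(X)$ to the smooth vectors of $\Sigma$, commuting with $\Hk$,
such that $J_{\Pi_v}=\mathcal W\circ\vartheta$.
\end{proposition}

\begin{proof}
Let $S\supset S_0\cup\{v_2\}$ be a finite set outside of which all the data are unramified.
For $w\in S\setminus S_0$, use Theorem \ref{thm: transfer} to choose matching $\varphi_w,f_w$ with $\Bes_{\Pi_w}(f_w)\ne0$.
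Outside $S$ take the characteristic functions of the integral points.
Let $\varphi_v\in C_c^\infty(X)$ be arbitrary and let $f_v$ match it.
With $\varphi=\otimes\varphi_w$ and $f=\otimes f_w$, set
\begin{align*}
\Theta_\varphi(g)&=\int_{Z_0}\sum_{x\in\mathbf X(k)}\varphi(t(x\cdot g))\ dt,\\
P_f(g)&=\int_{N'(k)\bs N'(\A)}\int_{Z_0}\sum_{\gamma\in G'(k)}f(t\,{}^tu\gamma g)\psi_{N'}(u)^{-1}\ dt\ du.
\end{align*}
The function $P_f$ and its derivatives are rapidly decreasing, so $P_f$ is a smooth vector of $L^2([G'])$.

We claim that $\Theta_\varphi$ is a smooth vector of $L^2([\mathbf G])$. For function fields see \S\ref{sec: L2}.
For number fields we show that it has compact support.
Every contributing $x$ is definite at $v_1$, so $\xi^*x\xi\in k^*$ for all $\xi\in\mathbf D^n\setminus\{0\}$.
Absorb $t$ into $g$. If $x\cdot g$ stays in a compact set, then $\abs{\nu(g)}$ is bounded above and below.
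Moreover, since $k$ is discrete in $\A$, the vectors $g^{-1}\xi$ avoid a fixed neighborhood of $0$.
Mahler's criterion gives the claim.

By the choices at $S_1$, only the open cells contribute to $\mathcal W(\Theta_\varphi)$ and $\mathcal W'(P_f)$.
Unfolding and the product formula give
\[
\mathcal W(\Theta_\varphi)=\int_{Z_0}\sum_{a\in T(k)}\Omega\varphi(ta)\ dt=\int_{Z_0}\sum_{a\in T(k)}\Omega f(ta)\ dt=\mathcal W'(P_f).
\]
By Lemma \ref{lem: split}, the same argument gives
\begin{equation} \label{eq: rtf}
\mathcal W(R(h)\Theta_\varphi)=\mathcal W'(R(\lambda(h))P_f)
\end{equation}
for every $h$ in the spherical Hecke algebra of $\mathbf G(\A^S)$.
Here $\lambda$ is the induced $*$-homomorphism of spherical Hecke algebras.
It is surjective, since at $w$ it multiplies the $i$-th power sum of the Satake parameters by $q_w^{i/2}+q_w^{-i/2}$.

The spherical Hecke algebras act on the spherical vectors of the two $L^2$-spaces by commuting bounded normal operators.
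Let $\mathcal E$ and $\mathcal E'$ be their joint spectral measures.
By the Sobolev inequality, $\mathcal W(\mathcal E(\cdot)\Theta_\varphi)$ and $\mathcal W'(\mathcal E'(\cdot)P_f)$
are finite complex measures on compact sets of $*$-characters.
By \eqref{eq: rtf} and the Stone--Weierstrass theorem, the first is the image of the second under the injection $\chi\mapsto\chi\circ\lambda$.
Compare their atoms at $\chi_\Pi\circ\lambda$ and at $\chi_\Pi$, where $\chi_\Pi$ is the Hecke character of $\Pi$. We obtain
\[
\mathcal W(\Theta_\varphi^\circ)=\mathcal W'(P_f^\circ),
\]
where the superscript denotes projection to the corresponding eigenspace.

The continuous spectrum contains no Hecke eigenvectors.
Indeed, in each continuous family of the spectral decomposition \cite{MW2}, only countably many members have a given Satake parameter at a given place.
Hence $\Theta_\varphi^\circ\in\Sigma$.
Also $P_f^\circ$ is the projection of $P_f$ to $\Pi$, by the classification of the discrete spectrum and strong multiplicity one \cite{MW1,JS}.
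Summing over an orthonormal basis of $\Pi$, we get
\[
\mathcal W'(P_f^\circ)=c\sum_\phi\mathcal W'(\Pi(f^\vee)\phi)\,\overline{\mathcal W'(\Pi(w_0)\phi)}=c'\prod_{w\in S}\Bes_{\Pi_w}(f_w).
\]
The constants $c,c'$ are non-zero and independent of $f_v$; the last step uses the uniqueness of Whittaker functionals.
So a suitable multiple of $\varphi_v\mapsto\Theta^\circ_\varphi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ann} when $\chr F=0$]
The global Jacquet--Langlands correspondence \cite{Bad,BR} attaches to each irreducible constituent of $\Sigma$
a discrete automorphic representation of $\GL_{2n}(\A)$, from which it is recovered by applying $\pm\LJ$ at every place.
By strong multiplicity one, that representation is the residual representation $\otimes_w\Speh(\Pi_w)$ of \cite{MW1}.
So the restriction of $\Sigma$ to $G$ is a multiple of $\Speh_D(\Pi_v)$.
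By Proposition \ref{prop: global} and the density of $C_c^\infty(X)$ in $\swrz(X)$, the representation $\Pi_v$ satisfies \eqref{eq: ann}.
Now apply Lemmas \ref{lem: globalize} and \ref{lem: limit}.
\end{proof}

\section{Completion of the proof} \label{sec: completion}

\subsection{} \label{sec: formula}
Propositions \ref{prop: unfold} and \ref{prop: bessel} and Theorem \ref{thm: transfer} give a unitary isomorphism
\begin{equation} \label{eq: iso}
(1\otimes\mathfrak B)\,\mathcal U:L^2(X)\rightarrow\int^\oplus\Kir\ d\mupl(\pi),
\end{equation}
which sends $\varphi\in\swrz(X)$ to $(W_\varphi^\pi|_Q)_\pi$. This proves \eqref{eq: main}.

For almost every $\pi$, the map $\varphi\mapsto W_\varphi^\pi|_Q$ takes all of $\swrz(X)$ into $\Kir$, and is continuous.
For non-archimedean $F$ this holds because $\swrz(X)$ has countable dimension.
For archimedean $F$ the space $\swrz(X)$ is nuclear, so \eqref{eq: iso} is given on it by a family of continuous maps to $\Kir$ \cite[\S1]{Be2}.
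For almost all $\pi$ these agree with ours on a countable dense set, and hence everywhere, since $J_\pi$ is continuous.

\subsection{} \label{sec: multipliers}
Let $\swrz_c$ be the space of $\varphi\in\swrz(X)$ for which $\Delta(\operatorname{supp}\varphi)$ is relatively compact in $F^*$.
It is dense and $G$-stable.

\begin{lemma} \label{lem: multipliers}
There are countably many $G$-equivariant endomorphisms $z$ of $\swrz_c$, and bounded Borel functions $\hat z$ separating the points of $\Temp G'$,
such that $J_\pi(z\varphi)=\hat z(\pi)J_\pi(\varphi)$ for all tempered $\pi$.
\end{lemma}

\begin{proof}
Let $F$ be non-archimedean. By Theorem \ref{thm: ann},
\begin{equation} \label{eq: center}
J_\pi(z\varphi)=z(\Speh_D(\pi))\,J_\pi(\varphi)\quad\text{for all $z$ in the Bernstein center of $G$.}
\end{equation}
Take generators of the center of each Bernstein block. They are bounded on the unitary dual.
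They separate the tempered $\pi$, because the cuspidal support of $\Speh_D(\pi)$ determines $\pi$.

Let $F$ be archimedean. For $\beta\in C_c^\infty(F^*)$ put
\[
z_\beta\varphi(x)=\int_X\varphi(y)\,\beta\Big(\frac{\Delta(y)}{\Delta(x)}\Big)\Big|\frac{\Delta(y)}{\Delta(x)}\Big|^{m/2}\psi(-\langle y,x^{-1}\rangle)\ dy.
\]
The kernel is $G$-invariant. Put $\varphi^r=\varphi\,\abs\Delta^{-m/2}\beta(\Delta/r)$ for $r\in F^*$. Then
\[
z_\beta\varphi(x)=\abs r^{-m/2}\,\widehat{\varphi^r}(x^{-1}),\qquad r=\Delta(x),
\]
which shows that $z_\beta$ preserves $\swrz_c$. The same definitions apply to $A=F\times F$.
For either algebra, \eqref{eq: opp} gives
\begin{align*}
\Omega^\flat\varphi^r(a)&=\abs{\Delta(a)}^{-1/2}\beta(\Delta(a)/r)\,\Omega\varphi(a),\\
\Omega(z_\beta\varphi)(a)&=\abs{\Delta(a)}^{-1/2}\,\Omega^\flat(\Four\varphi^{\Delta(a)})(a_n^{-1},\dots,a_1^{-1}).
\end{align*}
Let $\varphi\in\swrz_c$ match $f$. After multiplying $f$ by a cutoff function of $\det$, we may assume that $f$ satisfies the same support condition.
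By Lemma \ref{lem: fourier}, $z_\beta\varphi$ matches $\pm z_\beta f$, with a sign depending only on $D$ and $n$.

Write $\beta=\int\tilde\beta(\chi)\chi\,d\chi$, an integral over the unitary characters of $F^*$.
On $G'$ we have $m=n$, and $\langle y,x^{-1}\rangle$ is the trace of $yx^{-1}$.
So the functional equation of Godement--Jacquet \cite{GJ}, whose integrals converge absolutely here, gives
\[
\pi((z_\beta f)^\vee)=\Big(\int\tilde\beta(\chi)\,\gamma(\tfrac12,\tilde\pi\otimes\chi^{-1},\psi^{-1})\ d\chi\Big)\pi(f^\vee)
\]
for tempered $\pi$. Up to the sign above, this scalar is $\hat z_\beta(\pi)$.
It is bounded, because the $\gamma$-factors have absolute value $1$.

Let $\beta$ run over a countable dense set. The values $\hat z_\beta(\pi)$ then determine the functions $\gamma(s,\tilde\pi\otimes\chi,\psi^{-1})$.
The zeros of such a function in $\Re s\le0$ are the poles of $L(s,\tilde\pi\otimes\chi)$, with multiplicity.
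It remains to see that these poles determine $\pi$.

For $F=\C$, the parameter of $\tilde\pi$ is a sum of characters $(z/\bar z)^{l/2}\abs z^{it}$.
Choose $\chi$ so that all the $l$ become positive. The factors $\Gamma_\C(s+it+l/2)$ then determine the pairs $(l,t)$.
For $F=\R$, the poles determine the multiset $\{\mu_i\}$ with $L(s,\tilde\pi)=\prod\Gamma_\R(s+\mu_i)$.
A character in the parameter contributes $it$ or $1+it$, according to its parity.
A two-dimensional summand contributes $l/2+it$ and $l/2+1+it$, with $l\ge1$.
So if the largest real part exceeds $1$, it identifies a two-dimensional summand, which we remove.
When no real part exceeds $1$, only characters remain.
\end{proof}

\subsection{} \label{sec: invariance}
Fix $\varphi\in\swrz_c$ and $g\in G$, and consider the two finite measures
\[
(\varphi,\varphi)_\pi\ d\mupl(\pi),\qquad(R(g)\varphi,R(g)\varphi)_\pi\ d\mupl(\pi).
\]
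We have $W_{z\varphi}^\pi=\hat z(\pi)W_\varphi^\pi$, and the operators $z$ commute with the unitary operator $R(g)$.
So by \eqref{eq: main}, the two measures give the same integral to $p_1\overline{p_2}$, for any polynomials $p_1,p_2$ in the $\hat z$.
These products span a unital self-adjoint algebra of bounded functions, which contains a countable separating family.
It therefore generates the Borel $\sigma$-algebra, and the two measures are equal.
Let $\varphi$ and $g$ run over countable dense sets and use \S\ref{sec: formula}.
We conclude that $(\cdot,\cdot)_\pi$ is $G$-invariant for almost all $\pi$.

For such $\pi$, if $W_\varphi^\pi|_Q=0$, then $W^\pi_{R(g)\varphi}|_Q=0$ for all $g$, so $W_\varphi^\pi=0$.
Thus $(\cdot,\cdot)_\pi$ is an inner product on $\model(\pi)$. This proves the second part of Theorem \ref{thm: main}.

The completion $\tau_\pi$ of $\model(\pi)$ is a unitary representation of $G$.
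Its restriction to $Q$ is a non-zero closed invariant subspace of $\Kir$.
Hence $\tau_\pi|_Q=\Kir$, and $\tau_\pi$ is irreducible.

\subsection{}
The algebra $\Hk$ separates inequivalent irreducible unitary representations.
So Theorem \ref{thm: ann} gives $\tau_\pi\simeq\Speh_D(\pi)$ for almost all $\pi$.

Now let $\pi=\pi_0$ be any tempered representation, and let $\e$ be the idempotent of a finite set of $\mathbf K$-types.
The dimension of $\e\model(\pi_s)$ is the supremum of the ranks of the finite matrices $(J_s(R(g_i)R(\e)\varphi_j))_{i,j}$.
It is therefore lower semicontinuous in $s$. For almost all imaginary $s$ it is at most $\dim\e\sigma_s=\dim\e\sigma_0$.
Hence $\dim\e\model(\pi)\le\dim\e\Speh_D(\pi)$.

On the other hand, $\e\model(\pi)$ is non-zero for large $\e$, and by Theorem \ref{thm: ann} it is a unital module over $\End(\e\Speh_D(\pi))$.
So $\model(\pi)$ and $\Speh_D(\pi)$ have isomorphic modules of $\mathbf K$-finite vectors.
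In the archimedean case $\model(\pi)$ is a Fr\'echet quotient of $\swrz(X)$, hence smooth of moderate growth,
and the Casselman--Wallach theorem \cite[Ch.~11]{Wal} applies.
This completes the proof of Theorem \ref{thm: main}.

\subsection{Proof of Corollary \ref{cor: main}}
The isomorphism \eqref{eq: iso} is $G$-equivariant when the fiber at $\pi$ is given the action $\tau_\pi$.
This is the first decomposition.

If $\varphi$ matches $f$ and $c\in F^*$, then $\varphi(c\,\cdot)$ matches $f(c\,\cdot)$.
So the scaling action of $F^*$ on $X$ acts on the fiber at $\pi$ by the central character of $\pi$.
Disintegrating with respect to $F^*$ gives the second decomposition for almost all $\chi$.
Multiplication by $\abs\Delta^{it}$ carries the statement for $\chi$ to the statement for $\chi\abs{\cdot}^{int}$.
The orbits of these twists are open in the dual of $F^*$, so the statement holds for every $\chi$.

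Finally, $\pi\mapsto\Speh_D(\pi)$ has finite fibers, since $\Speh_D(\pi)$ determines the infinitesimal character of $\pi$.
So the irreducible subrepresentations come from the atoms of $\mupl^\chi$, which are the discrete series. \qed

\section{Positive characteristic} \label{sec: charp}

In this section $\chr F>0$. We supply the steps that were postponed.

\subsection{Relevant orbits in characteristic $2$} \label{sec: char2}
We prove Lemma \ref{lem: relevant} for a division algebra $A$.
The trace $A\rightarrow F$ is surjective. So by Gaussian elimination we may assume that each row of $x$ has at most one non-zero entry.
If the $i$-th row is zero and $i<n$, then $1+tE_{i,i+1}$ fixes $x$ for all $t\in A$, contrary to the assumption.
So for $i<n$ there is a unique $\rho(i)$ with $x_{i,\rho(i)}\ne0$. Put $k=\rho(1)$.

We show by induction on $i\le(k+1)/2$ that $\rho(i)=k+1-i$ and $x_{k+1-i,i}=x_{k,1}$.
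Suppose that this is known up to $i$, and that $j=k+1-i>i+1$. Then $l=\rho(j-1)>i$.
For every $t\in A$, the stabilizer $N_x$ contains an element
\[
1+tE_{j-1,j}+t'E_{i,l}+t''E_{i,j},\qquad t'=-x_{j,i}^{-1}\,\bar t\,x_{j-1,l},
\]
where $t''$ solves $\tr(x_{j,i}t'')=-\bar t\,x_{j-1,j-1}t$.
Since $\psi_N$ is trivial on all these elements, we must have $l=i+1$ and $x_{j-1,i+1}=x_{j,i}$. This completes the induction.

If $k$ is odd, then $x_{k,1}$ equals a diagonal entry, so it lies in $F$.
If $k=2i$, then $1+tE_{i,i+1}$ fixes $x$ whenever $\tr(x_{i+1,i}t)=0$.
So $\tr$ vanishes on this hyperplane, and again $x_{k,1}\in F$.
Thus the leading $k\times k$ block of $x$ is a non-zero scalar multiple of the antidiagonal matrix of ones.
As $x\in Z$, we get $k=n$ and $x\in L$. \qed

\subsection{Split algebras}
Let $D$ be split and $\pi$ tempered.
Every $\Sp_{2n}(F)$-invariant functional on $\tilde\pi\abs{\cdot}^{1/2}\times\tilde\pi\abs{\cdot}^{-1/2}$ factors through $\Speh(\tilde\pi)$
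(see \cite[\S2.4]{LO}). Dually, the map \eqref{eq: toI} takes values in $\Speh(\pi)\subset I(\pi)$.
By the formula for $f$ in the proof of Lemma \ref{lem: split}, $J_\pi$ vanishes on the kernel of \eqref{eq: toI}.
This proves Theorem \ref{thm: ann} for split $D$, and with it Theorem \ref{thm: main} and Corollary \ref{cor: main} in that case.

From now on $D$ is a division algebra.

\subsection{Square-integrability} \label{sec: L2}
We complete the proof of Proposition \ref{prop: global}. Put $w=v_2$ and $\rho=\Pi_w$.
Let $z_0$ be the idempotent of the Bernstein block of $\rho\times\rho$.
By Lemma \ref{lem: split} we have $J_\rho(z_0\varphi_w)=J_\rho(\varphi_w)$, so we may choose $\varphi_w\in z_0\swrz(\mathbf X_w)$.

Fix the other factors of $\varphi$ and let $\varphi_w$ vary in $z_0\swrz(\mathbf X_w)$.
The group $Z_0k^*\bs\A^*$ is compact, and $\OOO_w^*$ acts on the block by a character.
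So some $c\in k_w^*$ with $\abs c\ne1$ acts trivially, as a central element, on all the $\Theta_\varphi$.
Thus $\varphi_w\mapsto\Theta_\varphi$ factors through $z_0\swrz(c^{2\mathbb Z}\bs\mathbf X_w)$.
By the split case of Corollary \ref{cor: main}, this is a finite direct sum of representations $\Speh(\rho')$,
with $\rho'$ a unitary unramified twist of $\rho$.

Hence $\Theta_\varphi$, which has moderate growth, is finite under the Bernstein center at $w$, and so is an automorphic form.
The only non-zero proper Jacquet module of $\Speh(\rho')$ is $\rho'\abs{\cdot}^{-1/2}\otimes\rho'\abs{\cdot}^{1/2}$.
So all exponents of $\Theta_\varphi$ along proper parabolic subgroups are negative.
It is therefore square-integrable, by \cite[I.4.11]{MW2}.

\subsection{Cuspidal supports}
We use three facts about the semisimple parameters of Fargues--Scholze.
They are compatible with parabolic induction, and for $\GL_n(F)$ they agree with the usual ones \cite{FS}.
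For essentially square-integrable representations of $\GL_n(D)$ they are compatible with the Jacquet--Langlands correspondence \cite[Theorem D]{LH}.
For a cuspidal automorphic representation, they are the local semisimplifications of the global parameter of V.~Lafforgue \cite{LaV}
at every place \cite[Theorem A]{LH}.
By the first two facts, the semisimple parameter of an irreducible representation of $G$ is equivalent to its $F$-support.

An irreducible constituent $\Sigma_1$ of $\Sigma$ is a subquotient of a representation induced from a cuspidal automorphic representation of a Levi subgroup \cite{MW2}.
So it has a global semisimple parameter that is compatible with $\Sigma_1$ at every place.
By the Chebotarev density theorem, this is the parameter of $\Pi$ tensored with $\abs{\cdot}^{1/2}\oplus\abs{\cdot}^{-1/2}$.
Hence $\Sigma_{1,v}$ and $\Speh_D(\Pi_v)$ have the same $F$-support.

The transfer of a cuspidal representation of $\GL_r(D)$ is either cuspidal of even degree, or is $\St_2(\rho)$ with $\rho$ cuspidal of odd degree.
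We call the cuspidal representation \emph{even} or \emph{odd} accordingly.
It follows that the $F$-support determines the cuspidal support.
So Proposition \ref{prop: global} gives \eqref{eq: center} for $\Pi_v$.
By Lemma \ref{lem: globalize} and continuity in $s$, \eqref{eq: center} holds for every tempered $\pi$.

Sections \ref{sec: formula}--\ref{sec: invariance} used Theorem \ref{thm: ann} only through \eqref{eq: center}.
Thus, for almost all $\pi$, we have an irreducible unitary representation $\tau_\pi$ with the cuspidal support of $\Speh_D(\pi)$, and $\tau_\pi|_Q=\Kir$.

For a smooth representation $\tau$, let $\wh(\tau)$ be the dimension of its $(N,\psi_N)$-coinvariants.
We claim that $\wh(\tau_\pi)=1$.
The smooth vectors of $\tau_\pi$ embed in $\Ind_N^Q\psi_N$, so $\wh(\tau_\pi)\ge1$.
The theory of \cite[\S5]{BZ} applies to $Q$ without change, since $G_{n-1}$ has two orbits on the characters of $U$.
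It shows that $\tau_\pi$ contains the direct sum of $\wh(\tau_\pi)$ copies of $\ind_N^Q\psi_N$, and that the space of $Q$-maps
$\ind_N^Q\psi_N\rightarrow\Ind_N^Q\psi_N$ is one-dimensional. The claim follows.

\subsection{}
The following lemma now gives $\tau_\pi\simeq\Speh_D(\pi)$, and hence \eqref{eq: ann}, for almost all $\pi$.
Lemma \ref{lem: limit} extends \eqref{eq: ann} to all tempered $\pi$, which completes the proof of Theorem \ref{thm: ann}.

\begin{lemma}
Let $\pi$ be tempered. Let $\tau$ be an irreducible unitary representation of $G$ with the cuspidal support of $\Speh_D(\pi)$ and with $\wh(\tau)=1$.
Then $\tau\simeq\Speh_D(\pi)$.
\end{lemma}

\begin{proof}
For a unitary discrete series $\delta$ of a general linear group over $F$ or $D$, let $u(\delta,b)$ be the Speh representation of length $b$.
We use the following results of Henniart--Vign\'eras \cite[\S1]{HV}.
The function $\wh$ is additive, and it is multiplicative under parabolic induction.
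For a representation $\sigma$ of $\GL_{2n}(F)$, the number $\wh(\LJ\sigma)$ is, up to sign, the coefficient of the partition $(2,\dots,2)$
in the germ expansion of $\sigma$.
The leading terms of that expansion are the dimensions of the extremal degenerate Whittaker models.
By \cite[\S8]{Zel}, the coefficient in question is therefore $1$ for $\sigma=u(\delta,2)$, and $0$ for $\sigma=u(\delta,b)$ with $b\ge3$.
In particular, $\wh(\Speh_D(\pi))=1$.

By the classification of the unitary dual \cite{BHLS}, $\tau$ is a product of representations $u(\delta',b)$ and of complementary series built from them.
We can group the factors of $\tau$ and of $\pi$ according to the parity of their cuspidal supports.
It is thus enough to treat the case where the support is entirely odd or entirely even.

An odd cuspidal representation is a twist of some $\Speh_D(\rho)$, so it has $\wh=1$.
Hence in the odd case the representation induced from the cuspidal support has $\wh=1$.
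It has a unique irreducible subquotient with $\wh\ne0$, which must be both $\tau$ and $\Speh_D(\pi)$.

In the even case, complementary series do not occur, because all exponents of the cuspidal support lie in $\frac12\mathbb Z$.
So $\tau$ is a product of factors $u(\delta'_a,b)$, where $\delta'_a=\St_a(\rho')$ for an even unitary cuspidal $\rho'$.
Each factor has $\wh=1$, and it equals $\pm\LJ u(\St_a(\rho),b)$, where $\rho$ is the transfer of $\rho'$ \cite{Bad,BHLS}.
This excludes $b\ge3$. To exclude $b=1$, put $t_a=\wh(\delta'_a)$ and $t_0=1$. The identity \cite{Tad}
\[
\delta'_a\abs\nu^{1/2}\times\delta'_a\abs\nu^{-1/2}=u(\delta'_a,2)+\delta'_{a+1}\times\delta'_{a-1}
\]
in the Grothendieck group gives $t_a^2=1+t_{a+1}t_{a-1}$ for $a\ge1$.
So all $t_a$ are positive, and then $t_a\ge2$ for $a\ge1$.
Thus $b=2$ in every factor, which means that $\tau=\Speh_D(\pi')$ for a tempered $\pi'$.
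Comparing cuspidal supports gives $\pi'=\pi$.
\end{proof}

\end{document}
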